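\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\poly}{\mathcal{P}}
\newcommand{\Lines}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{$2k-1$ Rational Guards are Sometimes Needed and Always Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{art gallery problem}, a polygon has to be watched by as few guards as possible. Even if the vertices have integer coordinates, more guards may be needed when the guards must have rational coordinates. The worst-case ratio was known to be at least $3/2$, and at most $9$ for polygons in general position.

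We determine the worst case exactly. If a polygon with rational vertices can be guarded by $k$ guards, then it can be guarded by $2k-1$ rational guards. For every $k$, there is a simple polygon for which this bound is attained. We also show that, for every fixed $\varepsilon>0$, there are $(2+\varepsilon)k$ rational guards with polynomially many bits that see the polygon. Both upper bounds allow holes and need no general position assumption.
\end{abstract}

\section{Introduction}

A \emph{polygon} $\poly$ is a compact region of the plane bounded by finitely many disjoint simple closed polygonal curves. It is \emph{simple} if there is only one curve. Two points $x,y\in\poly$ \emph{see} each other if $\poly$ contains the segment $xy$. A \emph{guard set} is a set of points of $\poly$, the \emph{guards}, that together see all of $\poly$. Klee's \emph{art gallery problem} asks for a smallest guard set~\cite{ORourke}. A point is \emph{rational} if both its coordinates are, and \emph{irrational} otherwise. A line is rational if it contains two rational points.

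If a polygon with rational vertices can be guarded by one guard, then that guard can be chosen rational~\cite{LP}. Abrahamsen, Adamaszek, and Miltzow~\cite{AAM17} discovered that this fails for more guards. They found a polygon for which three guards suffice but four rational guards are needed, and a family of polygons with $3n$ and $4n$ guards, respectively. Meijer and Miltzow~\cite{MM} raised the ratio from $4/3$ to $3/2$ with a polygon that has two guards but needs three rational ones. In the other direction, Bonnet and Miltzow~\cite{BM} showed that, under a general position assumption, restricting the guards to a fine grid costs a factor of at most $9$. Whether the lower or the upper bound can be improved was asked in~\cite{AAM17}, and Elbassioni~\cite{Elb} recently noted that it is unclear whether $3/2$ can be improved substantially.

\topic{Our results.}
We close the gap for every number of guards. Our main result is the following lower bound.

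\begin{theorem}\label{thm:lower}
For every $k\ge2$, there is a simple polygon $\poly_k$ with $O(k^2)$ vertices, all with integer coordinates, and there are irrational points $g_1,\dots,g_k\in\poly_k$ such that
\begin{enumerate}[label=(\roman*),itemsep=0cm]
\item $\{g_1,\dots,g_k\}$ is a guard set of $\poly_k$, and
\item for $2\le r\le k$, every guard set of size at most $2k-r$ contains at least $r$ of the points $g_1,\dots,g_k$.
\end{enumerate}
In particular, $\{g_1,\dots,g_k\}$ is the unique optimal guard set, and at least $2k-1$ rational guards are needed.
\end{theorem}

No polygon is worse than $\poly_k$.

\begin{theorem}\label{thm:upper}
If a polygon with rational vertices, possibly with holes, can be guarded by $k$ guards, then it can be guarded by at most $2k-1$ rational guards.
\end{theorem}

Thus the supremum of the ratio is $2$, it is never attained, and no algorithm that outputs rational guards has an approximation ratio below $2$. Theorem~\ref{thm:upper} says nothing about the length of the coordinates. Our last result shows that short coordinates cost almost nothing extra.

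\begin{theorem}\label{thm:bits}
Let $\poly$ be a polygon, possibly with holes, whose $n$ vertices lie in $\{0,\dots,L\}^2$, where $L\ge2$. Let $M\ge1$ be an integer. If $\poly$ can be guarded by $k$ guards, then it can be guarded by at most $(2+1/M)k$ rational guards whose coordinates have $O(2^Mkn^2\log L)$ bits.
\end{theorem}

\topic{Other related work.}
The art gallery problem is $\exists\R$-complete, and optimal guards can require algebraic numbers of any degree~\cite{AAM22}; see also Stade~\cite{Stade22}. Irrational guards occur even when the guards and the points to be seen are confined to the boundary~\cite{Stade25}.

For a simple polygon and a grid $\Gamma$, Efrat and Har-Peled~\cite{EH} compute an $O(\log \mathrm{OPT}_\Gamma)$-approximation to the smallest guard set in $\Gamma$, whose size is $\mathrm{OPT}_\Gamma$. The expected time is polynomial in $n$ and in the logarithm of the ratio of the diameter to the grid width. Bonnet and Miltzow~\cite{BM} deduced an $O(\log\mathrm{OPT})$-approximation for the unrestricted problem in general position, and suggested that this assumption should be removable. The guards of Theorem~\ref{thm:bits} lie on a suitable grid, so the theorem removes it.

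We use several earlier ideas. From~\cite{AAM17} we take the triangular pockets that force a guard onto a line, the quadrilateral pockets that couple two guards, and the method of choosing the irrational guards first and computing the walls from them. Pockets of the second kind are called \emph{nooks} in~\cite{AAM22,Stade22,Stade25}, where they encode fractional linear constraints. That two guards can already force each other to be irrational was shown in~\cite{MM}. Replacing a guard by a few rational points around it is the approach of~\cite{BM}, which builds on Deshpande \emph{et al.}~\cite{DKDS}.

\topic{The Structure of the Paper.}
Section~\ref{sec:polygon} describes $\poly_k$, and Section~\ref{sec:intuition} explains the design. Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:bits} are proved in Sections~\ref{sec:lower}, \ref{sec:upper}, and~\ref{sec:bits}, respectively. Section~\ref{sec:future} lists open problems.

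\section{The Polygon}\label{sec:polygon}

The polygon $\poly_k$ is a convex room with many tiny pockets. We construct it with rational vertices. Scaling by a common denominator then makes them integers.

\topic{The room and the guards.}
Let the \emph{room} $R$ be a convex polygon with $2k$ rational corners, and let $E_1,\dots,E_k$ be every second edge of $R$, so that these edges are pairwise disjoint. Let $c_i$ be the midpoint of $E_i$, let $t_i$ be a rational vector along $E_i$ pointing counterclockwise, and let $\nu_i$ be a rational inner normal of $E_i$. Let $m_i$ be the affine function that vanishes on $E_i$ and has $m_i(c_i+\nu_i)=1$. For a small rational $\varepsilon>0$, put
\[
g_i=c_i-\varepsilon^2\nu_i+\sqrt2\,\varepsilon\,(t_i+\varepsilon\nu_i),
\qquad
\bar g_i=c_i-\varepsilon^2\nu_i-\sqrt2\,\varepsilon\,(t_i+\varepsilon\nu_i).
\]
These points are irrational and conjugate over $\Q$. The line $\ell_i$ through $g_i$ and $\bar g_i$ is rational. For $i\ne j$, let $\ell_{ij}=\ell_{ji}$ be the line through $g_i$ and $g_j$.

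\begin{lemma}\label{lem:room}
If $\varepsilon$ is small enough, the following hold for all distinct indices $i,j,l$.
\begin{enumerate}[label=(\alph*),itemsep=0cm]
\item The points $g_i$ lie in the interior of $R$, and no three of them are collinear.
\item $m_i(\bar g_i)/m_i(g_i)<-2$, \ $0<m_j(\bar g_i)/m_j(g_i)<2$, \ and \ $m_j(g_j)<m_j(g_i)$.
\item The line $\ell_{ij}$ crosses the relative interiors of $E_i$ and $E_j$, and it strictly separates $\bar g_i$ from $\bar g_j$.
\item The line $\ell_i$ contains no corner of $R$, and the chord $\ell_i\cap R$ meets neither $\ell_j$ nor $\ell_{jl}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $m_i(g_i)=(\sqrt2-1)\varepsilon^2$ and $m_i(\bar g_i)=-(\sqrt2+1)\varepsilon^2$. As $\varepsilon\to0$, both $g_i$ and $\bar g_i$ tend to $c_i$. This gives (a), (b), and the first part of (c). The direction of $g_i-\bar g_i$ tends to that of $t_i$, and $t_i$ and $t_j$ point to opposite sides of the line $c_ic_j$. This gives the rest of (c).

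The chord $\ell_i\cap R$ is eventually contained in any given neighborhood of $E_i$. The chord $\ell_{jl}\cap R$ tends to the segment $c_jc_l$, which misses $E_i$. Finally, $\ell_i$ crosses $E_i$ between $g_i$ and $\bar g_i$, so it misses the endpoints of $E_i$. This gives (d).
\end{proof}

Fix such an $\varepsilon$. Choose disjoint open discs $U_i\subset R$ centered at the points $g_i$, so small that the closure of $U_i$ misses all the lines $\ell_j$ and $\ell_{jl}$ with $i\notin\{j,l\}$. For $\rho>0$, let the \emph{zone} $Z_i$ be the set of points within distance $\rho$ of both $R$ and $\ell_i$. Define $Z_{ij}$ from $\ell_{ij}$ in the same way. The zones are compact and shrink to the corresponding chords as $\rho\to0$. By Lemma~\ref{lem:room}, we can therefore fix $\rho$ so that, for all distinct $i,j,l$,
\begin{enumerate}[label=(Z\arabic*),itemsep=0cm]
\item $Z_i$ is disjoint from $Z_j$ and from $Z_{jl}$,
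\item $Z_{ij}\cap Z_{il}\subset U_i$, and
\item $U_i$ is disjoint from $Z_j$ and from $Z_{jl}$.
\end{enumerate}

\topic{Pockets.}
A \emph{pocket} is a convex polygon with rational corners that intersects $R$ in exactly one of its sides. This side is its \emph{mouth}, and it must lie in the relative interior of an edge of $R$. Our pockets will be pairwise disjoint and within distance $\rho$ of $R$. The polygon $\poly_k$ is the union of $R$ and the pockets, so it is simple. Convexity gives the following.

\begin{observation}\label{obs:mouth}
Let $q$ be a point of a pocket that is not in $R$. A point $a\in R$ sees $q$ if and only if $aq$ meets the mouth. Every point that sees $q$ lies in the pocket or in the cone with apex $q$ spanned by the mouth.
\end{observation}

A \emph{nook} is a quadrilateral pocket, and its \emph{wall} is the side opposite the mouth. A \emph{spike} is a triangular pocket, and its \emph{tip} is the corner outside $R$. A point of $R$ that sees the tip sees the whole spike. We attach the nooks first, using the next lemma, which is proved in Section~\ref{sec:lower}.

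\begin{lemma}\label{lem:nooks}
One can choose four nooks for each pair $\{i,j\}$, and open discs $W_i\subset U_i$ centered at the points $g_i$, with the following properties. The nooks are pairwise disjoint and miss the endpoints of all chords $\ell_l\cap R$. Moreover, for each pair $\{i,j\}$,
\begin{enumerate}[label=(\roman*),itemsep=0cm]
\item $g_i$ and $g_j$ together see its four nooks,
\item only points of $Z_{ij}$ see any point of its four walls, and
\item if $a_i\in W_i\cap\ell_i$ and $a_j\in W_j\cap\ell_j$ together see its four walls, then $a_i=g_i$ and $a_j=g_j$.
\end{enumerate}
\end{lemma}

Next, for each $i$, we attach two \emph{line spikes}, one at each endpoint of the chord $\ell_i\cap R$. Each has its tip on $\ell_i$ just outside $R$, and its mouth starts at the endpoint of the chord. The two mouths lie on opposite sides of $\ell_i$, and they are so short that only points of $Z_i$ see either tip. By Observation~\ref{obs:mouth}, the point $g_i$ sees both spikes, and any point that sees both tips lies on $\ell_i$.

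Finally, for each $i$, we attach $2k-1$ \emph{locating spikes} to the unused part of the boundary of $R$. Their tips lie just outside $R$, on distinct lines through $g_i$. Each mouth is a short interval around the point where the segment from the tip to $g_i$ enters $R$. Then $g_i$ sees these spikes. We make the mouths so short that any point seeing two of the $2k-1$ tips lies in $W_i$.

\section{Intuition}\label{sec:intuition}

\topic{Every Pair Must Be in Conflict.}
Two suitable rational points near a guard see essentially everything that the guard sees. So one can pay an extra guard to make any given guard rational, and the question is how many of these payments can be avoided. In the known examples, each guard interacts with only one or two others, and many guards can be left single. To force $2k-1$ guards, we need that \emph{no two} guards can both be left single. We therefore give every pair of guards its own nooks. They are placed almost on the line through the pair, so that the other guards cannot see their walls.

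\topic{Stray Guards Do Not Help.}
A guard on the segment $g_ig_j$ sees all the walls of that pair, and a guard at a crossing serves several pairs. But the lines $\ell_{ij}$ with $i$ fixed meet only at $g_i$. If $m$ guards are single, it thus takes $m-1$ stray guards to resolve the conflicts of just one of them. A stray guard could also release a guard from its line $\ell_i$. This is why the chord of $\ell_i$ runs along the boundary of the room, where such a guard is useless for the other pairs.

\topic{The Conjugates Lie Outside.}
The point of a wall where the views of two irrational guards meet is irrational, so it lies on at most one rational line. Hence we cannot choose the direction of the wall, and a wrong direction gives no valid pocket. The direction is governed by the conjugate points. Placing $\bar g_i$ just beyond the edge $E_i$ makes it right for all pairs at once.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

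\begin{proof}[Proof of Lemma~\ref{lem:nooks}]
For every ordered pair $(i,j)$ with $i\neq j$, we attach two nooks to $E_j$. Choose rational affine coordinates $(x,y)$ with $y=m_j$, and identify the number $u$ with the point $(u,0)$. For a point $a$ with $y(a)\ne0$, put
\[
\lambda_u(a)=\frac{x(a)-u}{y(a)}.
\]
Suppose that $y(a)>0>y(q)$. The segment $aq$ crosses the $x$-axis at $u+\frac{y(a)y(q)}{y(a)-y(q)}(\lambda_u(q)-\lambda_u(a))$. Hence, for $u<v$,
\begin{equation}\label{eq:see}
aq\text{ meets }[u,v]\quad\Longleftrightarrow\quad \lambda_u(q)\le\lambda_u(a)\ \text{ and }\ \lambda_v(q)\ge\lambda_v(a).
\end{equation}

\topic{A common sign.}
Let $z$ be the point where $\ell_{ij}$ crosses $E_j$, and put $\lambda=\lambda_z(g_i)=\lambda_z(g_j)$. The function $(\lambda_z-\lambda)y=x-z-\lambda y$ is affine and vanishes exactly on $\ell_{ij}$. By Lemma~\ref{lem:room}(c) it has opposite signs at $\bar g_i$ and $\bar g_j$, and by Lemma~\ref{lem:room}(b) so does $y$. Therefore, there is a sign $\sigma\in\{-1,1\}$ such that
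\begin{equation}\label{eq:sign}
\lambda_u(\bar g_i)-\lambda_u(g_i)\quad\text{and}\quad\lambda_v(\bar g_j)-\lambda_v(g_j)\quad\text{both have sign }\sigma
\end{equation}
for $u=v=z$, and so for all $u,v$ near $z$.

\topic{Constructing a nook.}
Take $z'\ne z$ close to $z$. The number
\[
\lambda_{z'}(g_i)-\lambda_{z'}(g_j)=(z-z')\Bigl(\frac1{y(g_i)}-\frac1{y(g_j)}\Bigr)
\]
is nonzero by Lemma~\ref{lem:room}(b). Write $\{g,h\}=\{g_i,g_j\}$ so that $\lambda_{z'}(g)<\lambda_{z'}(h)$. Note that $g$ and $h$ change roles when $z'$ moves to the other side of $z$. For rational $u<v$ close enough to $z'$, we have
\begin{equation}\label{eq:order}
\lambda_v(g)<\lambda_u(g)<\lambda_v(h)<\lambda_u(h).
\end{equation}
Put
\[
D_g=\lambda_u(\bar g)-\lambda_u(g),\qquad D_h=\lambda_v(\bar h)-\lambda_v(h),\qquad
\kappa=D_h/D_g,\qquad \beta=\lambda_v(h)-\kappa\lambda_u(g).
\]
Both $D_g$ and $D_h$ are rational multiples of $\sqrt2$, and they have sign $\sigma$ by~\eqref{eq:sign}. So $\kappa$ is a positive rational number. The conjugate of $\beta$ is $\beta+D_h-\kappa D_g=\beta$, so $\beta$ is rational too.

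The lines $gu$ and $hv$ meet in the point $p$ with $\lambda_u(p)=\lambda_u(g)$ and $\lambda_v(p)=\lambda_v(h)$. Here
\[
y(p)=\frac{v-u}{\lambda_u(g)-\lambda_v(h)}<0,
\]
and $p\to z'$ as $u,v\to z'$. The rational affine function
\[
f=(x-v)-\kappa(x-u)-\beta y=(\lambda_v-\kappa\lambda_u-\beta)\,y
\]
vanishes at $p$. Since $\kappa>0$, it is negative at both $u$ and $v$. Choose rational points $q_-,q_+$ on the line $f=0$, close to $p$ and on either side of it. Then $N=\conv\{u,v,q_-,q_+\}$ is a nook with mouth $[u,v]$ and wall $q_-q_+$.

We construct one such nook on each side of $z$. A nook can be confined to an arbitrarily small neighborhood of $z'$. So, choosing the nooks one by one, we can keep them pairwise disjoint and away from the endpoints of all the chords $\ell_l\cap R$ and $\ell_{ll'}\cap R$.

\topic{Properties (i) and (ii).}
On the half-plane $y<0$, each of the conditions $\lambda_v(q)\ge\lambda_v(g)$ and $\lambda_u(q)\le\lambda_u(h)$ becomes a linear inequality when multiplied by $y(q)$. Both linear inequalities hold at $u$ and $v$, and by~\eqref{eq:order} they hold strictly at $p$. Thus they hold on all of $N$ if $q_\pm$ are close enough to $p$.

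Let $q\in N\setminus R$. By~\eqref{eq:see}, the point $q$ is seen by $g$ if $\lambda_u(q)\le\lambda_u(g)$, and by $h$ if $\lambda_v(q)\ge\lambda_v(h)$. Since $f(q)\le0$ and $y(q)<0$, we have $\lambda_v(q)\ge\kappa\lambda_u(q)+\beta$. If the first condition fails, this gives $\lambda_v(q)>\kappa\lambda_u(g)+\beta=\lambda_v(h)$. This proves (i).

Take $z'$ close to $z$, then $u,v$ close to $z'$, and then $q_\pm$ close to $p$. For every point $q$ of the wall, both $\lambda_u(q)$ and $\lambda_v(q)$ are then as close to $\lambda$ as we like. So all lines through the wall and the mouth are as close to $\ell_{ij}$ as we like, and (ii) follows from Observation~\ref{obs:mouth}.

\topic{Property (iii).}
Suppose that points $a$ and $b$, sufficiently close to $g$ and $h$ respectively, together see the wall. Since the line $f=0$ misses $u$, the values of $\lambda_u$ on the wall include a neighborhood of $\lambda_u(g)$. If $\lambda_u(a)<(\lambda_v(b)-\beta)/\kappa$, then some point $q$ of the wall has $\lambda_u(q)$ strictly between these two numbers. By~\eqref{eq:see}, neither $a$ nor $b$ sees $q$. Hence
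\begin{equation}\label{eq:constraint}
\lambda_v(b)-\lambda_v(h)\le\kappa\,(\lambda_u(a)-\lambda_u(g)).
\end{equation}
Now let $a=g+s(\bar g-g)$ and $b=h+s'(\bar h-h)$. The function $(\lambda_u-\lambda_u(g))\,y$ is affine and vanishes at $g$, so $\lambda_u(a)-\lambda_u(g)=sD_g\,y(\bar g)/y(a)$. The same applies to $b$. Thus~\eqref{eq:constraint} becomes
\[
\sigma s'\,\frac{y(\bar h)}{y(b)}\le\sigma s\,\frac{y(\bar g)}{y(a)}.
\]
The other nook at $z$ has the same $\sigma$, but $g$ and $h$ are exchanged, so it gives the reverse inequality.

Write $a_i=g_i+s_i(\bar g_i-g_i)$, and likewise for $a_j$. If the discs $W_i$ are small enough, the two nooks on $E_j$ and the two nooks on $E_i$ thus give
\[
s_i\frac{m_j(\bar g_i)}{m_j(a_i)}=s_j\frac{m_j(\bar g_j)}{m_j(a_j)}
\qquad\text{and}\qquad
s_i\frac{m_i(\bar g_i)}{m_i(a_i)}=s_j\frac{m_i(\bar g_j)}{m_i(a_j)}.
\]
By Lemma~\ref{lem:room}(b) and continuity, we may also assume that the first and last fractions lie in $(0,2)$, and that the other two are less than $-2$. Unless $s_i=s_j=0$, the first equation gives $|s_i|>|s_j|$ and the second gives $|s_j|>|s_i|$. This proves (iii).
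\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The polygon has $O(k^2)$ pockets. Each $g_i$ sees the room and its own spikes, and the nooks are seen by Lemma~\ref{lem:nooks}(i). So $\{g_1,\dots,g_k\}$ is a guard set.

Let $S$ be a guard set with $|S|\le2k-r$, where $r\ge2$. For each $i$, some guard sees two of the $2k-1$ locating tips of $g_i$, so $W_i$ contains a guard. Let $I$ be the set of indices $i$ for which $U_i$ contains exactly one guard, and call that guard $a_i$. Then $a_i\in W_i$. Let $Y$ be the set of guards outside all the discs $U_i$. We have $2k-r\ge|S|\ge2k-|I|+|Y|$, so
\[
|I|\ge|Y|+r.
\]
Let $Y_1=Y\cap(Z_1\cup\dots\cup Z_k)$ and $Y_2=Y\setminus Y_1$. Let $J$ be the set of $i\in I$ with $Z_i\cap Y=\emptyset$. The zones $Z_i$ are pairwise disjoint, so
\[
|J|\ge|I|-|Y_1|\ge|Y_2|+r.
\]
For $i\in J$, no guard other than $a_i$ lies in $Z_i$, by (Z3). Hence $a_i$ sees the tips of both line spikes of $\ell_i$, and $a_i\in\ell_i$.

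Fix $i\in J$ and consider the zones $Z_{ij}$ with $j\in J\setminus\{i\}$. There are at least $|Y_2|+1$ of them. A guard of $Y_1$ lies in a zone $Z_l$ with $l\notin J$, so by (Z1) it lies in none of them. A guard of $Y_2$ lies in at most one of them, by (Z2). So some $Z_{ij}$ contains no guard of $Y$. By (Z3), it contains no guards other than $a_i$ and $a_j$. Parts (ii) and (iii) of Lemma~\ref{lem:nooks} now give $a_i=g_i$. This holds for every $i\in J$, and $|J|\ge r$.

The last sentence of the theorem follows by taking $r=k$ and $r=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $\poly$ be a polygon with rational vertices. An \emph{extension} is a line through two vertices. Every vertex lies on at least two extensions, and an irrational point lies on at most one rational line. The set of points seen by a guard is closed. Hence a finite set that sees a dense subset of $\poly$ is a guard set.

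\begin{lemma}\label{lem:block}
If $y$ sees $x$ and $z$, but $x$ does not see $z$, then $x,y,z$ are not collinear, and the triangle $xyz$ contains a vertex of $\poly$ that is not on the side $xz$.
\end{lemma}
\begin{proof}
For collinear points we would have $xz\subset xy\cup yz\subset\poly$. Suppose that the triangle $T$ contains no such vertex. If an edge $e$ meets the interior of $T$, then some endpoint of $e\cap T$ is not on $xz$. This point is not a vertex, so it lies in the relative interior of $e$ and on the path $xyz$. The path crosses $e$ there and so leaves $\poly$, which is impossible.

Thus the interior of $T$ misses the boundary of $\poly$. Since $xz\not\subset\poly$, it lies outside $\poly$. Then $xy$ and $yz$ lie on the boundary, and $y$ is a vertex, a contradiction.
\end{proof}

\begin{lemma}\label{lem:double}
For every $g\in\poly$, there are rational points $a,b\in\poly$ that together see every point seen by $g$, except for points on finitely many lines.
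\end{lemma}
\begin{proof}
We may assume that $g$ is irrational. By compactness, there is an $\eta>0$ with two properties. First, the closed disc $D$ of radius $\eta$ around $g$ meets only extensions that contain $g$; in particular, it contains no vertex. Second, if a line through $g$ passes within distance $\eta$ of two distinct vertices, then their extension contains $g$.

If $g$ lies on an extension $\ell$, choose rational points $a,b\in\ell\cap D$ on either side of $g$. Otherwise, take a line through $g$ that contains no vertex, and take two points of it in the interior of $D$, on either side of $g$. Let $a$ and $b$ be rational points very close to them. In both cases $g$ sees $a$ and $b$. Moreover, for every vertex $u$ (not on $\ell$, in the first case), the line $gu$ strictly separates $a$ from $b$.

Let $p$ be a point seen by $g$ that lies on no line through $g$ and a vertex. Suppose that neither $a$ nor $b$ sees $p$. By Lemma~\ref{lem:block}, there is a vertex $u$ in the triangle $pga$ and a vertex $u'$ in the triangle $pgb$. In the first case, these triangles meet $\ell$ only inside $D$, so $u,u'\notin\ell$. Both vertices are within distance $\eta$ of the line $pg$, so the choice of $\eta$ forces $u=u'$.

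The ray from $p$ through $u$ therefore continues beyond $u$ to a point $a_1\in ga$ and to a point $b_1\in gb$. Both are different from $g$. They lie on a common ray from $u$, and hence on the same side of the line $gu$. But this line separates $a_1$ from $b_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:last}
If $S\subset\poly$ is a finite set of rational points and $S\cup\{g\}$ is a guard set, then there is a rational point $c$ such that $S\cup\{c\}$ is a guard set.
\end{lemma}
\begin{proof}
We may assume that $g$ is irrational. Draw all extensions and all lines through a point of $S$ and a vertex different from it. They cut $\poly$ into open convex cells with rational corners. By Lemma~\ref{lem:block}, a point of $S$ sees either all or none of a cell. Let $T_1,\dots,T_m$ be the closures of the cells not seen by $S$. Then $g$ sees each $T_i$, that is, $K_i=\conv(T_i\cup\{g\})\subset\poly$.

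Let $X$ consist of the vertices of $\poly$ and the corners of all $T_i$. At most one line spanned by $X$ contains $g$. Choose a rational point $c\in\poly$ very close to $g$, on that line if it exists. Then the triples $(c,x,x')$ and $(g,x,x')$ have the same orientation for all $x,x'\in X$.

Every edge $e$ of $\poly$ misses the interior of $K_i$. So $e$ is weakly separated from $K_i$ by the line containing $e$ or by the line containing a side of $K_i$. This line is spanned by two points of $X\cup\{g\}$. After replacing $g$ by $c$, the corresponding line weakly separates $e$ from $K_i'=\conv(T_i\cup\{c\})$. Thus the interior of $K_i'$ misses the boundary of $\poly$, and it contains the interior of $T_i$. It follows that $K_i'\subset\poly$, so $c$ sees $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:double} to $k-1$ of the guards. The resulting set has at most $2k-2$ rational points. Together with the remaining guard it sees a dense subset of $\poly$, and hence all of $\poly$. Now apply Lemma~\ref{lem:last}.
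\end{proof}

Applying Lemma~\ref{lem:double} to only $k-r$ guards gives a guard set of size at most $2k-r$ with at most $r$ irrational points. So Theorem~\ref{thm:lower}(ii) is sharp for every $r$.

\section{Guards with Polynomially Many Bits}\label{sec:bits}

The points in Lemma~\ref{lem:double} need many bits when $g$ is extremely close to an extension without lying on it. To prove Theorem~\ref{thm:bits}, we double all guards at one common scale. This may lose thin beams of sight along extensions. We show that the other new guards make up for the loss.

Let $G$ be a guard set of size $k$, and let $V$ be the vertex set. Let $X\supset V$ be the set of intersection points of extensions. Let $\Lines$ be the set of lines through a point of $X$ and a vertex different from it. It includes all extensions. A \emph{cell} is an open face of the arrangement $\Lines$ that is contained in $\poly$.

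We write $\alpha\lesssim\beta$ if $\alpha\le L^{c}\beta$ for an absolute constant $c$. For example, $n\lesssim1$. The lines of $\Lines$ have equations with integer coefficients of absolute value $\lesssim1$. This gives the following.

\begin{observation}\label{obs:sep}
Every nonzero angle between lines of $\Lines$ is $\gtrsim1$. So is every nonzero distance between two objects, each of which is a line of $\Lines$ or an intersection point of two such lines. Every cell contains a point at distance $\gtrsim1$ from all lines of $\Lines$, namely the centroid of three of its corners.
\end{observation}

Put $\Lambda=L^{c_0}$, where the absolute constant $c_0$ is much larger than all the constants hidden in $\lesssim$ below.

\topic{Choosing the scale.}
Call $\delta$ \emph{clear} if no distance between a guard of $G$ and an extension lies in $(\delta,\delta\Lambda^6]$. There are at most $kn^2$ such distances. So for every $\theta>0$, one of the numbers $\theta\Lambda^{-6j}$ with $1\le j\le kn^2+1$ is clear. We use this $M$ times, first with $\theta=\Lambda^{-2}$, and then with $\theta$ equal to the square of the clear number last found. All $M$ resulting values satisfy
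\[
\delta\le\Lambda^{-8}\qquad\text{and}\qquad\log(1/\delta)=O(2^Mkn^2\log L).
\]
Call a guard \emph{bad} for $\delta$ if its distance to the nearest extension lies in $(\delta^2,\delta]$. Each guard is bad for at most one of the $M$ values. Fix a value $\delta$ with at most $k/M$ bad guards, and write $\delta_s=\delta\Lambda^s$. An extension is \emph{near} a guard if their distance is at most $\delta$. Otherwise their distance exceeds $\delta_6$.

\topic{The new guards.}
To each $h\in G$ we assign two sets $A$ and $B$, according to the number of extensions near $h$. All discs below are closed and have radius $\delta_3$.

\begin{description}[itemsep=0.05cm]
\item[Type 0: no near extension.] Choose a unit vector $\tau$ making an angle $\gtrsim1$ with every line through $h$ and a vertex. Let $A$ and $B$ be the discs centered at $h+\delta_5\tau$ and $h-\delta_5\tau$.
\item[Type 1: exactly one near extension $\ell$.] Let $h'$ be the projection of $h$ onto $\ell$, and let $\tau$ be a unit vector along $\ell$. Let $\nu$ be the unit normal of $\ell$ pointing to the side of $h$; if $h\in\ell$, take a side on which $\poly$ lies near $h$. Let $A$ be the disc centered at $h'+\delta_5\tau+\delta_4\nu$. Let $B$ be the intersection of $\ell$ with the disc centered at $h'-\delta_5\tau$.
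\item[Type 2: at least two near extensions.] By Observation~\ref{obs:sep}, two of them meet in a point $z\in X$ with $|h-z|\lesssim\delta$, and every line of $\Lines$ within distance $\delta_6$ of $z$ contains $z$. Choose a cell whose closure contains $h$. Near $z$, it is a sector with apex $z$. Let $\tau$ be the unit vector bisecting this sector. Let $A$ be the disc centered at $z+\delta_5\tau$, and let $B=\{z\}$.
\end{description}

In all cases $h$ sees $A\cup B$. For types 0 and 1, every vertex is at distance more than $\delta_6$ from $h$. For these types we also have:
\begin{equation}\label{eq:straddle}
\text{the line $hu$ strictly separates $A$ from $B$ for every vertex $u$ (not on $\ell$, for type 1).}
\end{equation}
Indeed, this line makes an angle $\gtrsim1$ with $\tau$, while $A$ and $B$ are within distance $3\delta_4$ of $h\pm\delta_5\tau$.

Replace $h$ by one rational point of $A$ and one of $B$, each within distance $\delta_3/2$ of the center of its set. If $h$ is bad, also add a vertex $v_h$ nearest to $h$. Call the resulting set $G'$. Then $|G'|\le(2+1/M)k$. In a disc we can use a point with dyadic coordinates. On the extension through $v_1$ and $v_2$ we can use a point $v_1+\mu(v_2-v_1)$ with $\mu$ dyadic. So $O(\log(L/\delta))$ bits suffice. It remains to show that $G'$ is a guard set.

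\topic{Safe points.}
Define $\gamma>0$ by letting $2L\gamma$ be the smallest among $\delta$ and the nonzero distances between a guard of $G$ and a line of $\Lines$. A point $q\in\poly$ is \emph{generic} if it lies on no line of $\Lines$, and on no line through a vertex and a different point of $G\cup G'$. It is \emph{safe} if, for every $\ell\in\Lines$,
\[
\dist(q,\ell)>\delta_1\qquad\text{or}\qquad\dist(q,\ell)<\gamma\dist(q,V).
\]

\begin{lemma}\label{lem:safe}
Suppose that $h\in G$ sees a generic safe point $q$. Then $q$ sees all of $A$, or $q$ sees all of $B$, or $h$ is bad and $q$ sees $v_h$.
\end{lemma}
\begin{proof}
Suppose that $q$ sees neither $a\in A$ nor $b\in B$. Then $h$ is not a vertex, since otherwise $B=\{h\}$. By Lemma~\ref{lem:block}, there is a vertex $u$ in the triangle $qha$ but not on $qa$, and a vertex $u'$ in the triangle $qhb$ but not on $qb$. As $q$ is generic, neither lies on $qh$. So $u\in qa_1$ and $u'\in qb_1$ for points $a_1$ and $b_1$ in the relative interiors of $ha$ and $hb$.

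First let $h$ have type 0 or 1. Both $u$ and $u'$ are within distance $2\delta_5$ of the line $qh$. If $u\ne u'$, their extension passes within distance $\lesssim\delta_5$ of $h$, so it is near $h$. If $u=u'$, then $a_1$ and $b_1$ lie on a common ray from $u$, so the line $hu$ does not separate $A$ from $B$. By~\eqref{eq:straddle}, we conclude in either case that $h$ has type 1 and that $u,u'$ lie on its near extension $\ell$. Here $|b_1-u'|\ge\delta$.

If $h$ has type 2, then $u'\ne z$. In this case let $\ell\in\Lines$ be the line $zu'$. Here $|b_1-u'|\gtrsim1$.

For both types we now have $b,u'\in\ell$ and $q\notin\ell$, and $u'$ lies strictly between $q$ and $b_1$. Hence $\ell$ strictly separates $q$ from $b_1$ and $h$, and
\begin{equation}\label{eq:thin}
\dist(q,\ell)=\frac{|q-u'|}{|b_1-u'|}\dist(b_1,\ell)\lesssim\frac{\dist(h,\ell)}{|b_1-u'|}.
\end{equation}
For type 2, this gives $\dist(q,\ell)\lesssim\delta$. The triangle $qha$ is then within distance $\lesssim\delta_5$ of $\ell$, so $u\in\ell$ for this type too.

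By construction, $a$ lies on the same side of $\ell$ as $h$, at distance at least $\delta$ from $\ell$. So $\dist(a_1,\ell)\ge2L\gamma$, and
\[
\dist(q,\ell)=\frac{|q-u|}{|a_1-u|}\dist(a_1,\ell)\ge\gamma\dist(q,V).
\]
Since $q$ is safe, $\dist(q,\ell)>\delta_1$. This rules out type 2. By~\eqref{eq:thin}, it also rules out type 1 with $\dist(h,\ell)\le\delta^2$. Thus $h$ is bad, and~\eqref{eq:thin} gives $|h-u'|\lesssim1/\Lambda$. In particular, $u'=v_h$.

No extension contains $h$. By Observation~\ref{obs:sep}, an extension can meet the segment $hv_h$ only at $v_h$. So $h$ sees $v_h$. The argument above applies to \emph{every} vertex $u'$ in the triangle $qhb$ that is not on $qb$. Therefore $v_h$ is the only vertex in the triangle $qhv_h$, and $q$ sees $v_h$ by Lemma~\ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
It suffices to show that $G'$ sees every point $p$ of every cell $C$. Fix $r_0$ with $1\lesssim r_0\le1/4$ such that every line of $\Lines$ within distance $3r_0$ of a vertex contains that vertex. We first find a generic safe point $q\in C$ with $|p-q|\lesssim\delta_2$.

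\emph{Case 1: $\dist(p,V)\ge r_0$.} Let $o\in C$ be at distance $\gtrsim1$ from all lines of $\Lines$, and put $q=p+\delta_2(o-p)$. Then $q$ is at distance $\gtrsim\delta_2$ from all these lines, so it is safe.

\emph{Case 2: $|p-v|<r_0$ for a vertex $v$.} Near $v$, the cell is a sector spanned by unit vectors $e_1,e_2$. If the opposite sector also lies in $\poly$ near $v$, then the exterior angle at $v$ lies between the two sectors. In that case, name the vectors so that the exterior angle lies between $e_2$ and $-e_1$. Write $p=v+se_1+te_2$ with $s,t>0$, and put
\[
q=v+s'e_1+(t+\delta_2)e_2.
\]
Here $s'=s$ if $s\ge\delta_2$. Otherwise, $s'\in(0,s)$ is so small that $s'<\gamma\dist(q,V)$. The point $q$ is at distance $\gtrsim\delta_2$ from all lines of $\Lines$, except possibly the line through $v$ along $e_2$ when $s<\delta_2$. Its distance from that line is at most $s'$. So $q$ is safe. Moreover, $q$ lies strictly on the side of the line $vp$ to which $e_2$ points.

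In both cases, a tiny perturbation makes $q$ generic and preserves the stated properties.

Some $h\in G$ sees $q$. By Lemma~\ref{lem:safe}, the point $q$ sees all of a set $K$, which is $A$, $B$, or (for bad $h$) $\{v_h\}$. Let $c\in G'$ be the guard chosen in $K$. Suppose that $c$ does not see $p$. By Lemma~\ref{lem:block}, a segment $cw$ with $w\in qp$ contains a vertex $u\ne c$. If $c\in X$, then the line $cu$ belongs to $\Lines$ and meets $C$, which is impossible. So $K$ is a disc or a segment, and $c$ is not a vertex.

Among all such $w$, choose the one closest to $q$. Then $w\ne q$, since $q$ is generic. By Lemma~\ref{lem:block} and closedness, $c$ sees the whole segment $qw$.

Suppose that $|u-w|\ge r_0/2$. The vertex $u$ lies strictly between $q$ and the point
\[
c'=c+\frac{|u-c|}{|u-w|}(w-q),\qquad\text{where }|c'-c|\lesssim\delta_2.
\]
If $K$ is a disc, then $c'$ is in its interior. If $K$ is a segment on $\ell$, then $u\notin\ell$ because $w\notin\ell$, and so $\dist(u,\ell)\gtrsim1$. The ray from $q$ through $u$ then meets $\ell$ beyond $u$ within distance $\lesssim\delta_2$ of $c$, and hence in the relative interior of $K$. Either way, $u$ is an interior point of $\conv(K\cup\{q\})\subset\poly$. This is impossible for a vertex.

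Hence $|u-w|<r_0/2$, so we are in Case 2 and $u=v$. The segment $cw\subset\poly$ passes through $v$, so the opposite sector lies in $\poly$ near $v$. The points $w'$ strictly between $q$ and $w$ lie on the side of the line $vw$ to which $e_2$ points. This side contains the exterior angle at $v$. For $w'$ close to $w$, the segment $cw'$ therefore crosses the exterior angle. But $c$ sees $w'$, a contradiction.
\end{proof}

The guards of $G'$ lie on the grid $N^{-1}\mathbb{Z}^2$, where $N$ is the product of a power of two and the denominators of the coordinates of all points of $X$. For fixed $M$ and an optimal $G$, we have $k\le n$, so a suitable $N$ can be computed from $\poly$ in polynomial time. This is the grid needed for the application of~\cite{EH} mentioned in the introduction.

\section{Future Work}\label{sec:future}

The polygons $\poly_k$ are neither monotone nor rectilinear, since their thin pockets point in many directions. Theorem~\ref{thm:upper} applies to both classes, but we do not know the worst-case ratio for either. For monotone polygons it is at least $3/2$~\cite{MM}.

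Theorem~\ref{thm:bits} comes arbitrarily close to the factor $2$, but does not reach it. Do $2k-1$ rational guards with polynomially many bits always suffice?

Finally, the guards of $\poly_k$ have coordinates in $\Q(\sqrt2)$. Lemma~\ref{lem:double} shows that allowing only algebraic coordinates of degree at most $d$ costs a factor of at most $2$. Is this factor tight for every fixed $d$?

\end{document}
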